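\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{invariant}[theorem]{Invariant}
\newcommand{\eps}{\varepsilon}

\title{Two Reallocations Suffice for Scheduling Unit Jobs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unit-size jobs with time windows are inserted into and deleted from an $m$-machine schedule, and the scheduler pays for each job that it moves. Bender, Farach-Colton, Fekete, Fineman, and Gilbert showed that $O(\min\{\log^* n,\log^*\Delta\})$ moves per request suffice, provided that the instance stays feasible when all jobs are stretched by a large constant factor $\gamma$. Here $n$ is the number of jobs and $\Delta$ is the largest window size.

We give a deterministic scheduler that, for $\gamma=64$, moves at most two jobs per request, at most one of them across machines. No value of $\gamma$ brings the bound down to one; this disproves a conjecture of Lim, Gilbert, and Lim. We also achieve constant worst-case cost for every $\gamma=1+\eps>1$, with a constant polynomial in $1/\eps$. A further scheduler has amortized cost $O(\eps^{-1}\log^2(2/\eps))$, which is optimal up to the logarithmic factors.
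\end{abstract}

\section{Introduction}

Suppose you manage the loading dock of a warehouse. Each carrier names the hours within which its truck can come, and you give it a slot. Bookings are made and cancelled all week. Now and then a new truck fits only if you phone another carrier and change its slot, which may force a second call, and a third. How many calls must you be prepared to make for one booking?

If the dock is booked solid, you may have to call everyone. We show that if it has enough spare capacity, then two calls always suffice and one does not. If only one percent of its capacity is spare, the number of calls is still independent of the number of trucks.

\subsection*{The Problem}
We study the reallocation problem of Bender et al.~\cite{BFFFG}. Unit-length jobs must run on $m$ machines, each job within its own window. A request inserts or deletes one job, and the scheduler must answer with a feasible schedule. The \emph{reallocation cost} of a request is the number of other jobs that move, and a move to a different machine is a \emph{migration}. A request sequence is \emph{$\gamma$-underallocated} if at all times the active jobs could be scheduled even with length $\gamma$.

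The main theorem of~\cite{BFFFG} is that, for a large constant $\gamma$, each request can be served with cost $O(\min\{\log^* n,\log^*\Delta\})$ and at most one migration. That paper asks whether $\gamma$ can be lowered to $1+\eps$.

\subsection*{Results}
Our first result removes the dependence on $n$ and $\Delta$.

\begin{theorem}\label{thm:two}
There is a deterministic scheduler such that, for every $m$ and every $64$-underallocated request sequence, each request
\begin{itemize}
\item has reallocation cost at most $2$, and
\item causes at most one migration.
\end{itemize}
\end{theorem}

Our second result covers every $\gamma>1$. It cannot extend to $\gamma=1$, where the cost can be linear in $n$~\cite{BFFFG}.

\begin{theorem}\label{thm:eps}
For every $m$ and every $0<\eps\le1$, the $(1+\eps)$-underallocated request sequences can be served
\begin{itemize}
\item[(a)] by a deterministic scheduler with amortized cost $O(\eps^{-1}\log^2(2/\eps))$, and
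\item[(b)] by a deterministic scheduler with cost $O(\eps^{-9}\log(2/\eps))$ on every request.
\end{itemize}
The hidden constants are absolute.
\end{theorem}

The cost bound in Theorem~\ref{thm:two} is exactly optimal, and Theorem~\ref{thm:eps}(a) is optimal up to the logarithmic factors.

\begin{theorem}\label{thm:lower}
Fix any $m\ge1$.
\begin{itemize}
\item[(a)] For every $\gamma\ge1$ and every scheduler, there is a $\gamma$-underallocated sequence of insertions, all with aligned windows, in which some request has cost at least $2$.
\item[(b)] For every $\eps\le1/7$, there are arbitrarily long $(1+\eps)$-underallocated sequences on which every scheduler has amortized cost $\Omega(1/\eps)$.
\end{itemize}
\end{theorem}

We do not determine the worst-case dependence on $\eps$, and Theorem~\ref{thm:eps} bounds migrations only by the total cost.

Section~\ref{sec:two} proves Theorem~\ref{thm:two}. Section~\ref{sec:trim} reduces the case of small $\eps$ to a single machine with ``dense'' windows, and Sections~\ref{sec:amortized} and~\ref{sec:worst} prove the two parts of Theorem~\ref{thm:eps}. Section~\ref{sec:lower} gives the lower bounds.

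The central idea is to concentrate jobs. The scheduler of~\cite{BFFFG} spreads the reservations of a window across the whole window. If the window has few jobs, then these reservations are isolated, and small jobs can take them away one by one. We instead put the reservations side by side, starting at the window's midpoint. Taking them away then requires a crowd of small jobs, which underallocation forbids.

\subsection*{Related Work}
From Bender et al.~\cite{BFFFG} we take the model and four devices: shrinking windows to aligned ones, delegating jobs to machines round-robin, making two reservations per job, and giving shorter windows priority. Their $\log^*$ bound is the best previous one that we know of for arbitrary windows.

The closest later work is by Lim, Gilbert, and Lim~\cite{LGL}. For one machine and windows of equal length, they obtain cost $O(\eps^{-1}\log(1/\eps))$. For aligned, $2$-underallocated instances, they propose an allocator and conjecture that it moves at most one job per insertion. Theorem~\ref{thm:lower}(a) shows that no allocator does so. They also prove that small $\eps$ precludes efficient schedulers when there are several window lengths or several machines. Their model permits non-integral windows, however, whereas Theorem~\ref{thm:eps} concerns the integral model of~\cite{BFFFG}.

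Our problem is a special case of bipartite matching with recourse. When there are only arrivals, general graphs admit constant amortized recourse with augmented capacities~\cite{GKS,KLS}. With departures, Westbrook~\cite{Westbrook} obtains logarithmic recourse.

We borrow three further ideas. Lemma~\ref{lem:jn} uses the stopping-time argument of John and Nirenberg~\cite{JN}. Section~\ref{sec:worst} stops the Gale--Shapley algorithm~\cite{GS} early; Flor\'een et al.~\cite{FKPS} showed that doing so gives almost stable matchings that are robust to local changes. The proof of Theorem~\ref{thm:lower}(a) iterates the halving adversary of Azar, Naor, and Rom~\cite{ANR}.

\section{Reallocation Model}

For an integer $t$, \emph{slot} $t$ is the time period $[t,t+1)$. An \emph{interval} $J$ is a finite set of consecutive slots, and its \emph{span} $|J|$ is their number. Job $j$ has an integral arrival time $a_j$ and deadline $d_j$, and its \emph{window} is the interval $W_j=[a_j,d_j)$. A schedule gives each active job a machine and a slot in its window, and no two jobs receive the same pair. A job is \emph{moved} by a request if it is active both before and after, and its pair changes. The schedule is initially empty.

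\subsection*{Underallocated Schedules}
Let $N(J)$ be the number of active jobs whose windows lie inside $J$. In a $\gamma$-underallocated instance,
\begin{equation}\label{eq:count}
N(J)\le m|J|/\gamma\ \text{ for every interval }J,\qquad |W_j|\ge\gamma\ \text{ for every job }j.
\end{equation}
Our upper bounds use only~\eqref{eq:count}. For $m=1$, the first condition implies the second.

\subsection*{Aligned Intervals and Cores}
An interval is \emph{aligned} if its span is a power of two and its first slot is a multiple of its span. Two aligned intervals are nested or disjoint. Each aligned interval is one half of a longer one, and the other half is its \emph{sibling}.

The \emph{core} of a job is the longest aligned interval $V$ inside its window $W$, with ties broken to the left. Since $W$ contains no aligned interval of span $2|V|$, it extends past $V$ by fewer than $|V|$ slots on the side of $V$'s sibling, and by fewer than $2|V|$ slots on the other side. In particular, $|W|<4|V|$.

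\subsection*{Augmenting Paths}
Consider a one-machine schedule and a new job with window $W$. Define the \emph{search intervals} as follows: $R_0=W$, and $R_{i+1}$ is the union of $R_i$ with the windows of all jobs scheduled in $R_i$.

If $t\in R_i$ is empty, then the new job can be scheduled by moving at most $i$ jobs, so that the occupied slots are the old ones together with $t$. Indeed, if $t\notin R_0$, take the least $s$ with $t\in R_{s+1}$. Some job scheduled in $R_s$ can move to $t$, which empties a slot of $R_s$, and we repeat.

\section{Reallocating Jobs with Constant Underallocation}\label{sec:two}

In this section $\gamma=64$, and each job is scheduled inside its core.

\subsection*{Delegating Jobs to Machines}
Let $x_V$ be the number of active jobs with core $V$. Machine $i\in\{1,\dots,m\}$ holds $\lceil(x_V-i+1)/m\rceil$ of them. Thus changing $x_V$ by one changes the count on exactly one machine. Fix a machine, and write $y_V$ for its count.

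\begin{lemma}\label{lem:load}
For every aligned interval $A$, we have $\sum_{V\subseteq A}y_V\le|A|/8$.
\end{lemma}

\begin{proof}
Extend $A$ by $|A|$ slots on the side of its sibling and by $2|A|$ slots on the other side. This interval contains the window of every job whose core lies in $A$, so $\sum_{V\subseteq A}x_V\le 4m|A|/64$. Windows have span at least $64$, so cores have span at least $32$, and fewer than $|A|/16$ of them fit inside $A$. Since $y_V\le\lceil x_V/m\rceil$, the sum is at most $|A|/16+|A|/16$.
\end{proof}

\subsection*{Reserving from the Midpoint}
On our fixed machine, core $V$ \emph{reserves} the first $2y_V$ slots of its right half. These slots exist, because $2y_V\le|V|/4$. A reserved slot is \emph{owned} by the shortest core that reserves it.

\begin{lemma}\label{lem:own}
Every core $V$ owns at least $y_V$ slots.
\end{lemma}

\begin{proof}
Assume $y_V>0$. Let $A$ be the shortest aligned interval containing the slots reserved by $V$. It begins where the right half of $V$ begins, it lies in that half, and $|A|<4y_V$.

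Suppose that a shorter core $U$ reserves a slot of $A$. Then either $U\subseteq A$ or $A\subsetneq U$. In the second case $U$ also begins where the right half of $V$ begins, so $A$ lies in the left half of $U$. This is impossible, since $U$ reserves only slots in its right half.

Hence $U\subseteq A$. By Lemma~\ref{lem:load}, such cores reserve at most $|A|/4<y_V$ slots in total. Core $V$ owns the rest of its $2y_V$ reserved slots.
\end{proof}

The scheduler maintains one invariant on each machine.

\begin{invariant}\label{inv}
Every job occupies a slot owned by its core.
\end{invariant}

Suppose that some jobs are temporarily unscheduled, and that all the others obey Invariant~\ref{inv}. By Lemma~\ref{lem:own}, each unscheduled job can then be put in an empty slot owned by its core. No further job moves.

\subsection*{Wrapping Up}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
To insert a job with core $V$, send it to the machine on which $y_V$ increases. There $V$ reserves two more slots, and no other slot changes owner. At most two jobs therefore violate Invariant~\ref{inv}. We unschedule them, and then place them and the new job on that machine.

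To delete a job $j$ with core $V$, let $i$ be the machine on which $y_V$ decreases. There $V$ releases two reserved slots, and no other slot changes owner. The only jobs that violate the invariant are jobs with core $V$ in these two slots. If $j$ was on machine $i$, we move those jobs within machine $i$.

Otherwise, choose a job with core $V$ on machine $i$, taking it from a released slot if possible. Migrate it to the slot vacated by $j$, which $V$ still owns on $j$'s machine. At most one violating job remains, and we move it within machine $i$.
\end{proof}

\section{Trimming Windows When Slack Is Small}\label{sec:trim}

We turn to $\gamma=1+\eps$. Say that a one-machine instance has \emph{slack} $s$ if $N(J)\le(1-s)|J|$ for every interval $J$.

First we reduce to one machine, by identifying slot $t$ of machine $i$ with slot $mt+i-1$. The window $[a,d)$ becomes $[ma,md)$. Since $1/(1+\eps)\le1-\eps/2$, the resulting instance has slack $\eps/2$ by~\eqref{eq:count}.

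Next we concentrate jobs as far as this slack allows. Let $\delta$ and $\sigma$ be the largest powers of two with $\delta\le\eps/100$ and $\sigma\le\eps/4$. Number the jobs with core $V$ from $1$ to $x_V$. A new job takes the next number, and the number of a deleted job passes to the highest-numbered job with the same core.

Let $\ell_i$ be the least power of two that is at least $i/\delta$. If $\ell_i\le|V|/2$, then the \emph{trimmed window} of job number $i$ consists of the first $\ell_i$ slots of the right half of $V$. Otherwise it is the original window. Each request changes the trimmed window of at most one other job.

\begin{lemma}\label{lem:trim}
The trimmed instance has slack $\sigma$. It is also \emph{dense}: for every trimmed window $W$, at least $\delta|W|/16$ jobs have trimmed windows that meet $W$ and have span between $|W|/16$ and $4|W|$.
\end{lemma}

\begin{proof}
Fix an interval $J$, and call a job an \emph{intruder} if its trimmed window lies in $J$ but its original window does not. An intruder with number $i$ has $i\le\delta\ell_i$, so a core $V$ has at most $\delta\min\{|V|,|J|\}$ intruders.

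A core $V$ with an intruder meets the first or the last $2|V|$ slots of $J$, so there are at most six such cores of each span. Those with $|V|<2|J|$ therefore have at most $24\delta|J|$ intruders in total. If $|V|\ge2|J|$, then the first slot of the right half of $V$ lies in $J$ and is a multiple of $2^{\lceil\log_2|J|\rceil}$. There is at most one such slot, and it determines $V$. So there are at most $25\delta|J|\le\eps|J|/4$ intruders, which proves the first claim.

Now let $W$ be the trimmed window of job number $i$ with core $V$. Either $|W|=\ell_i$, or $|W|<4|V|\le4\ell_i$. In both cases $|W|<8i/\delta$. Consider the jobs with core $V$ and number $k\in[i/2,i]$. There are at least $i/2>\delta|W|/16$ of them, and their trimmed windows meet $W$. If job $k$ is shortened, its span satisfies $|W|/16<i/(2\delta)\le\ell_k\le|W|$. If it is not, then neither is job $i$, and both spans lie in $[|V|,4|V|)$.
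\end{proof}

In the next two sections we work with the trimmed instance. ``Window'' means trimmed window, and cores and $N(J)$ are defined from these windows. Note that $\delta$ and $\sigma$ are both $\Theta(\eps)$.

\section{Reallocating with Small Amortized Cost}\label{sec:amortized}

We give each slot a price, which is high where jobs of many different spans are nearby. A new job is inserted so as to minimize the number of moves plus the price of the slot that gets filled. We show that a long augmenting path always ends at a correspondingly cheap slot.

\subsection*{Prices}
A \emph{scale} is a number $X\in\{1,2,4,\dots\}$. Job $j$ is \emph{$X$-relevant} if $\sigma X/128\le|W_j|\le4X$. Each job is relevant to at most $\Lambda=\log_2(1024/\sigma)$ scales.

Let $\psi(z)$ equal $1$ for $|z|\le5$, equal $0$ for $|z|\ge6$, and be linear in between. Set $\kappa=16/\sigma+128/\delta=O(1/\eps)$, and define
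\[
f_X(t)=\frac1X\sum_{j\ X\text{-relevant}}\psi\Bigl(\frac{t-a_j}{X}\Bigr),\qquad
r(t)=\kappa\sum_X f_X(t),\qquad
b(W_j)=\kappa\sum_{X\ge|W_j|}f_X(a_j).
\]
We call $r(t)$ the \emph{price} of slot $t$, and $b(W_j)$ the \emph{base price} of window $W_j$.

The jobs that contribute to $f_X(t)$ have their windows inside an interval of span $16X$. Hence $f_X(t)\le16$ and $|f_X(t)-f_X(t')|\le32|t-t'|/X$. Summing over scales, for all slots $t,t'$ of an interval $J$ we get
\begin{equation}\label{eq:smooth}
\sum_{X\ge|J|}|f_X(t)-f_X(t')|\le64.
\end{equation}
The next lemma controls the smaller scales.

\begin{lemma}\label{lem:jn}
In every interval $J$, all but at most $\sigma|J|/2$ slots $t$ satisfy $\sum_{X<|J|}f_X(t)=O(\Lambda^2)$.
\end{lemma}

\begin{proof}
For an aligned interval $Q$, let $F_Q=\max_{t\in Q}f_{|Q|}(t)$. Then $|Q|F_Q$ is at most the number of $|Q|$-relevant jobs that arrive at distance less than $6|Q|$ from $Q$. A job is counted in this way for at most $13\Lambda$ intervals $Q$. The jobs counted for subintervals of an aligned interval $P$ have their windows inside an interval of span $17|P|$. So, with $C=221\Lambda$,
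\[
\sum_{Q\subseteq P}|Q|F_Q\le C|P|.
\]
In particular, $F_P\le C$, and $S_P(t)=\sum_{t\in Q\subseteq P}F_Q$ has average at most $C$ over $t\in P$.

We claim that $S_P(t)>3Cq$ on at most a $2^{-q}$ fraction of $P$. This is trivial for $q=0$. For $q\ge1$, consider the maximal aligned $Q\subseteq P$ with $\sum_{Q\subseteq Q'\subseteq P}F_{Q'}>2C$. By Markov's inequality they cover at most half of $P$, and by maximality each such sum is at most $3C$. Outside these intervals, $S_P\le2C$. So if $S_P(t)>3Cq$, then $t$ lies in a half $P'$ of one of them, and $S_{P'}(t)>3C(q-1)$. The claim follows by induction.

We may assume $|J|>1$. Cover $J$ by at most three aligned intervals $P$ whose span is the largest scale below $|J|$. For $t\in P$ we have $\sum_{X<|J|}f_X(t)\le S_P(t)$. Now take $q=\lceil\log_2(6/\sigma)\rceil$.
\end{proof}

\subsection*{Long Paths End at Cheap Slots}

\begin{lemma}\label{lem:path}
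Suppose that all jobs but one are scheduled, in any way, and that the remaining job has window $W$. Then there are an index $i$ and an empty slot $t\in R_i$ with
\[
i+r(t)\le b(W)+O(\kappa\Lambda^2).
\]
\end{lemma}

\begin{proof}
Let $a$ be the first slot of $W$. Suppose that at most $\sigma|R_s|/2$ slots of $R_s$ are empty. Since $N(R_s)\le(1-\sigma)|R_s|$, at least $\sigma|R_s|/2$ jobs scheduled in $R_s$ have windows that are not inside $R_s$. Say that these jobs \emph{escape} at step $s$. Their windows lie inside $R_{s+1}$, so no job escapes twice. There are finitely many jobs, so there is a first index $i$ for which more than $\sigma|R_i|/2$ slots of $R_i$ are empty.

Let $H_X$ be the number of steps $s<i$ with $X/2<|R_{s+1}|\le X$. We claim that
\begin{equation}\label{eq:steps}
H_X\le\kappa f_X(a).
\end{equation}

First consider such a step with $|R_s|>X/4$. More than $\sigma X/8$ jobs escape. Those with span below $\sigma X/32$ are scheduled among the first or last $\sigma X/32$ slots of $R_s$, so there are at most $\sigma X/16$ of them. Each of the others is $X$-relevant and contributes $1/X$ to $f_X(a)$. There are thus at most $(16/\sigma)f_X(a)$ steps of this kind.

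At most one of the $H_X$ steps has $|R_s|\le X/4$. In that step the interval grows by more than $X/8$ on one side, so some job has a window $W'\subseteq R_{s+1}$ with $X/8<|W'|\le X$. By density, at least $\delta X/128$ jobs have windows that meet $W'$ and have span between $X/128$ and $4X$. These jobs are $X$-relevant and arrive within $5X$ of $a$. Hence $1\le(128/\delta)f_X(a)$. This proves~\eqref{eq:steps}.

Every scale with $H_X>0$ satisfies $|W|\le X<2|R_i|$, and at most one of these scales is at least $|R_i|$. Using $f_X\le16$, we obtain
\[
i\le\kappa\sum_{|W|\le X<|R_i|}f_X(a)+16\kappa.
\]
By the choice of $i$, Lemma~\ref{lem:jn}, and~\eqref{eq:smooth}, some empty slot $t\in R_i$ has
\[
r(t)\le\kappa\sum_{X\ge|R_i|}f_X(a)+O(\kappa\Lambda^2).
\]
Adding the two inequalities proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eps}(a)]
To delete a job, remove it and update the prices. To insert a job, update the prices, choose $i$ and an empty slot $t\in R_i$ minimizing $i+r(t)$, and fill $t$ by moving at most $i$ jobs. If a deletion changes the window of another job, then delete that job too and reinsert it. Every insertion thus produces an instance to which Lemma~\ref{lem:trim} applies.

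Let $t_j$ be the slot of job $j$, and define the potential
\[
\Phi=\sum_{j\text{ scheduled}}\bigl(r(t_j)-b(W_j)+64\kappa\bigr).
\]
Each term is nonnegative by~\eqref{eq:smooth}, so removing a term does not increase $\Phi$.

Updating the prices for one job changes at most $\Lambda$ of the functions $f_X$, each by at most $1/X$ on an interval of at most $12X$ slots. At most $12X$ jobs are scheduled in that interval, and at most $13X$ jobs of span at most $X$ arrive in it. So the update changes $\Phi$ by at most $25\kappa\Lambda$.

Filling $t$ for a new job with window $W$ increases $\Phi$ by $r(t)-b(W)+64\kappa$. By Lemma~\ref{lem:path}, this increase plus the number of moves is $O(\kappa\Lambda^2)$. Since $\Phi$ starts at zero, the amortized cost is $O(\kappa\Lambda^2)=O(\eps^{-1}\log^2(2/\eps))$.
\end{proof}

\section{Reallocating with Constant Worst-Case Cost}\label{sec:worst}

The worst case is easy when all windows are short.

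\begin{lemma}\label{lem:short}
Suppose that a one-machine instance has slack $s\le1/2$ and spans at most $S$. If all jobs but one are scheduled, then the last can be scheduled by moving $O(s^{-1}\log(S/s))$ jobs.
\end{lemma}

\begin{proof}
If $R_i$ is full, then $|R_i|\le N(R_{i+1})\le(1-s)|R_{i+1}|$. So if $R_0,\dots,R_{i-1}$ are all full, then $(1+s)^i\le|R_i|\le(2i+1)S$. This gives the stated bound on $i$.
\end{proof}

We reduce to this case by giving each job a \emph{target} slot and confining each long job to the vicinity of its target. The targets must be well spread, and few of them may change on any request.

\subsection*{Rounding Windows}
Let $\eta=\sigma/16$, and let $L\ge2/\sigma$ be a power of two that we fix below. Set
\[
L'=(1-\sigma/2)L,\qquad B=16L/\eta^2,\qquad Z=B/\eta.
\]
A job is \emph{long} if its core $V$ has $|V|\ge Z$, and \emph{short} otherwise. Round the window of a long job inward to multiples of $\eta|V|$. Round the window of a short job outward to multiples of $B$. A \emph{class} $G$ is an interval that arises as a rounded window, and $x_G$ is the number of jobs with that rounded window.

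\begin{lemma}\label{lem:round}
There is a number $K=O(\eta^{-3})$, with $K\ge1$ and independent of $L$, such that the classes inside any interval $J$
\begin{itemize}
\item[(a)] have at most $(1-\sigma+2\eta)|J|$ jobs in total,
\item[(b)] number at most $\eta|J|/L$, and
\item[(c)] have total span at most $K|J|$.
\end{itemize}
\end{lemma}

\begin{proof}
A rounded window contains the job's core. So if it lies in $J$, then the unrounded window extends past $J$ by at most $\eta|J|$ on each side. This gives (a).

The class of a short job has span at most $3Z$, so there are at most $(|J|/B)(3/\eta)$ such classes inside $J$. For long jobs there are at most $2|J|/Z$ possible cores inside $J$, each giving at most $(2/\eta)^2$ classes. The total is at most $11|J|/(\eta B)\le\eta|J|/L$, which gives (b).

For (c), the classes of short jobs have total span at most $9|J|/\eta^2$. The classes of long jobs with core $V$ have total span at most $16|V|/\eta^2$. It remains to show that the cores $V\subseteq J$ that are in use have total span $O(|J|/\delta)$. By density, each such $V$ can be charged to at least $\delta|V|/16$ jobs whose windows have span $\Theta(|V|)$ and lie within distance $O(|V|)$ of $V$. Each job is charged by $O(1)$ cores, and all charged jobs have their windows inside one interval of span $O(|J|)$. So there are $O(|J|)$ charges, as required.
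\end{proof}

We now fix $L$ to be the least power of two that is at least $64K/\eta$. Thus $L=O(\eps^{-4})$.

\subsection*{Issuing Tickets}
A \emph{block} is an aligned interval of span $L$. Each class is a union of blocks. Give class $G$ the \emph{demand} $q_G=\lceil x_G/L'\rceil$, and let $q_G=0$ for intervals $G$ that are not classes. By Lemma~\ref{lem:round}(a) and (b), every interval $J$ satisfies
\begin{equation}\label{eq:hall}
\sum_{G\subseteq J}q_G\le\Bigl(\frac{1-\sigma+2\eta}{1-\sigma/2}+\eta\Bigr)\frac{|J|}{L}\le\frac{|J|}{L}.
\end{equation}

Order the classes by right endpoint, breaking ties by left endpoint. Given a vector $p$ of nonnegative integers, let class $G$ \emph{claim} the $p_G$ consecutive blocks that start with its first block. Each claimed block is \emph{won} by its earliest claimant in the order. Let $\lambda_G(p)$ be the number of blocks that $G$ claims but does not win. Note that $\lambda$ is monotone in $p$.

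In each round, a class replaces its lost claims with new ones:
\[
p^0=0,\qquad p^{\tau+1}=q+\lambda(p^\tau).
\]
For each round $\tau\in\{1,\dots,L'\}$ and each block, the winner of the block under $p^\tau$, if there is one, receives a \emph{ticket} for that block and round. Any single round may leave a class far short of its demand. The shortfalls, however, telescope.

\begin{lemma}\label{lem:tickets}
Each class $G$ receives at least $x_G-|G|/L$ tickets, all for blocks inside $G$. Changing one demand by one changes the recipient of at most $L^2$ tickets, counting those that appear or disappear.
\end{lemma}

\begin{proof}
Go through the classes in order, and let each class $G$ take the first $q_G$ untaken blocks, starting from its first block. We claim that no class leaves its interval. Suppose that $G$ is about to, and let $J$ be the maximal run of taken blocks that ends with the last block of $G$. Then $G\subseteq J$. Every class that has taken a block of $J$ ends no later than $G$. It also starts inside $J$, since the block just before $J$ is untaken. So the classes inside $J$ demand more than $|J|/L$ blocks, contrary to~\eqref{eq:hall}.

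Let $p^*_G\le|G|/L$ count the blocks from the first block of $G$ through the last one that it takes. Under $p^*$, each claimed block is won by the class that took it. Hence $p^*=q+\lambda(p^*)$, and by monotonicity $p^\tau\le p^*$ for all $\tau$. So $G$ claims only blocks inside $G$. In round $\tau$ it wins
\[
p^\tau_G-\lambda_G(p^\tau)=q_G-(p^{\tau+1}_G-p^\tau_G)
\]
blocks. Summing over the rounds gives at least $L'q_G-p^*_G\ge x_G-|G|/L$ tickets.

For the second claim, raise one demand by one, and let $\tilde p^\tau$ be the new vectors. By monotonicity, $\tilde p^\tau\ge p^\tau$. The sum $\sum_G\lambda_G(p)$ is the number of claims minus the number of claimed blocks, so an extra claim raises it by at most one. By induction, $\sum_G(\tilde p^\tau_G-p^\tau_G)\le\tau$. Each extra claim changes the winner of at most one block, and $\sum_{\tau\le L'}\tau\le L^2$.
\end{proof}

\subsection*{Choosing Targets}
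Each class hands its tickets to its jobs, at most one per job. A job keeps its ticket for as long as the job stays in the class and the class holds the ticket. A job is \emph{waitlisted} if it has no ticket, which we allow only when its class has no unused ticket. By Lemmas~\ref{lem:tickets} and~\ref{lem:round}(c), the classes inside an interval $J$ have at most $K|J|/L\le\eta|J|/64$ waitlisted jobs.

Consider an auxiliary machine whose slots are the aligned intervals of span $1/\eta$. On this machine the waitlisted jobs, with their rounded windows, satisfy~\eqref{eq:count} with $m=1$ and $\gamma=64$. We schedule them there using Section~\ref{sec:two}.

The \emph{target} of a job is the first slot of its ticket's block or, if it is waitlisted, the first slot of its auxiliary interval. Every target lies in the job's rounded window. Any interval $J$ contains at most
\begin{equation}\label{eq:targets}
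L'(|J|/L+1)+\eta|J|+1\le(1-\sigma/2+\eta)|J|+L+1
\end{equation}
targets, counted with multiplicity.

The \emph{final window} of a short job is its unrounded window. The final window of a long job consists of the slots of its window within distance $Z$ of its target. All final windows have span at most $2Z+1$, and those of long jobs have span at least $Z$.

\begin{lemma}\label{lem:final}
The final windows have slack $\sigma/4$.
\end{lemma}

\begin{proof}
If $|J|<Z$, then only short jobs have final windows inside $J$, and there are at most $(1-\sigma)|J|$ of them. Otherwise $B\le\eta|J|$. A job whose final window lies in $J$ has its target within distance $B$ of $J$. By~\eqref{eq:targets}, the number of such jobs is at most
\[
(1-\sigma/2+\eta)(|J|+2B)+L+1\le(1-\sigma/2+\eta)|J|+3B\le(1-\sigma/4)|J|.\qedhere
\]
\end{proof}

\subsection*{Wrapping Up}

\begin{proof}[Proof of Theorem~\ref{thm:eps}(b)]
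We keep every job inside its final window. A request changes the demands by at most $3$ in total, so by Lemma~\ref{lem:tickets} it changes $O(L^2)$ tickets. Hence $O(L^2)$ jobs gain, lose, or change a ticket.

We pass the changes in the waitlist to the auxiliary scheduler, deletions first. Each intermediate set of jobs is then a subset of the old waitlist or of the new one, and so satisfies~\eqref{eq:count}. Each auxiliary request moves at most two other targets. Altogether, $O(L^2)$ final windows change.

We unschedule the affected jobs and insert them one at a time, using Lemmas~\ref{lem:short} and~\ref{lem:final}. The cost is $O(L^2\sigma^{-1}\log(Z/\sigma))=O(\eps^{-9}\log(2/\eps))$.
\end{proof}

\section{Can We Move Fewer Jobs?}\label{sec:lower}

A scheduler that moves only one job per insertion can never thin out a region into which jobs are being inserted. We use this to make ever smaller regions ever more crowded.

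\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
We may assume that $\gamma$ is a power of two. Suppose that a scheduler moves at most one job on each request. Let $k=2\gamma(m+1)$ and $T=m2^k+1$. The \emph{density} of an interval is the number of jobs scheduled in it divided by its span.

The adversary plays $T$ rounds, the first of them in an aligned interval of span $2\gamma\cdot2^{kT}$. A round in an interval $P$ goes as follows. Set $V_0=P$. For $h=0,\dots,k-1$, insert $|V_h|/(2\gamma)$ jobs with window $V_h$. Then let $V_{h+1}$ be the half of $V_h$ in which more of this round's jobs were \emph{initially} placed, breaking ties arbitrarily.

By induction, at least $h|V_h|/(2\gamma)$ of the round's jobs were initially placed in $V_h$. For $h=k$ this is $(m+1)|V_k|$ jobs, whereas $V_k$ can hold only $m|V_k|$. So at least $|V_k|=2^{-k}|P|$ requests move a job that was inserted in this round.

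Each request of the round adds one job to $P$ and moves at most one job out, so the number of jobs in $P$ never falls. It rises whenever the moved job belongs to this round, since such a job cannot leave $P$. The density of $P$ thus grows by at least $2^{-k}$. The next round is played in a densest aligned subinterval of $P$ of span $2^{-k}|P|$. After $T$ rounds some interval has density greater than $m$, which is impossible.

It remains to check that the sequence is $\gamma$-underallocated. It uses at most one window of each span $\ell$, and that window has $\ell/(2\gamma)$ jobs. So $N(A)\le|A|/\gamma$ for every aligned interval $A$. Taking the jobs in order of increasing span, we can give each one its own aligned interval of span $\gamma$ inside its window, even on one machine.
\end{proof}

This bound also holds for schedulers that use non-integral start times, as in~\cite{LGL}. Rounding all start times down keeps a schedule feasible and creates no new moves.

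\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Let $k=\lfloor1/\eps\rfloor-2\ge5$. For each $j\in\{0,\dots,k-1\}$, insert $m$ \emph{chain} jobs with window $[j,j+4)$. Then alternate between two states. The left state has $2m$ extra jobs with window $[0,4)$, and the right state has $2m$ extra jobs with window $[k-1,k+3)$. Each switch takes $4m$ requests, deletions first.

The left state is $(1+\eps)$-underallocated. On each machine, run two extra jobs and then one chain job for each $j$, back to back from time $0$. Chain job $j$ starts after time $j$ and ends at time $(j+3)(1+\eps)\le j+4$. The right state is symmetric, and every intermediate instance is a subset of one of the two.

Fix a time $t\in\{4,\dots,k-1\}$. In the left state, at most $m(t-2)$ chain jobs run before $t$. In the right state, at most $m(k+1-t)$ run after $t$, so at least $m(t-1)$ run before it. In each switch, then, at least $m$ chain jobs cross each of these $k-4$ times. One job crosses at most three of them, so a switch costs at least $m(k-4)/3$. This is $\Omega(1/\eps)$ per request.
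\end{proof}

\section{Conclusions and Open Questions}

For unit jobs, every $\gamma>1$ permits a worst-case reallocation cost that is independent of $n$, $\Delta$, and $m$. For $\gamma\ge64$, the optimal cost is exactly $2$. Several quantitative questions remain.

Is the worst-case cost $\Theta(1/\eps)$? Our lower bound is $\Omega(1/\eps)$, and we come close to it only in the amortized sense. The scheduler of Section~\ref{sec:amortized} may use a long augmenting path when the path leads to a much cheaper slot, and we do not know how to spread this work over earlier requests.

What is the least $\gamma$ for which two reallocations suffice? We have not optimized the constant $64$. For aligned windows on one machine, the scheduler of Section~\ref{sec:two} already works with $\gamma=8$, because the conclusion of Lemma~\ref{lem:load} then holds directly.

Finally, can one migration per request be combined with constant reallocation cost for every $\gamma>1$?

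\end{document}
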